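\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Gr}{\mathscr{G}}
\newcommand{\Vr}{\mathscr{V}}
\newcommand{\Er}{\mathscr{E}}
\newcommand{\Kr}{\mathscr{K}}
\newcommand{\Cc}{\mathcal{C}_c}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\lm}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Optimal remainders on sparse graphs]{Optimal remainders in the eigenvalue asymptotics for Schr\"odinger operators on sparse graphs}
\author{Claude}
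\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the eigenvalues $\lm_n$ of a Schr\"odinger operator on a sparse graph with the ordered values $d_n$ of degree plus potential. For every sequence $(d_n)$ we determine, up to a constant factor, how large $\lm_n-d_n$ can be. Under polynomial growth the answer is $\sqrt{\log d_n}$, in place of the known bound $\sqrt{d_n}$, and we find the sharp constant. For the larger class of graphs whose form domain is that of the degree, we characterize the growth types that force $\lm_n/d_n\to1$, and we obtain the optimal remainder under polynomial growth.
\end{abstract}
\maketitle

\section{Introduction}

When the vertex degrees of an infinite graph tend to infinity, one expects the eigenvalues $\lm_n$ of the Laplacian to follow the ordered degrees $d_n$. Gol\'enia \cite{G} proved $\lm_n/d_n\to1$ for trees, see also \cite{BG}. Bonnefont, Gol\'enia and Keller \cite{BGK} extended this to Schr\"odinger operators on sparse and almost sparse graphs, and their form inequality gives $|\lm_n-d_n|\le\sqrt{2kd_n}$ on $k$-sparse graphs. For the wider class of $(a,k)$-sparse graphs they showed that the limit points of $\lm_n/d_n$ lie in an interval $[1-\tilde a,1+\tilde a]$.

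Bounds of the latter type were carried over to weighted magnetic graphs in \cite{BGKLM}. The closest result on the remainder is \cite[Theorem~1.3]{BGK2}, which gives $|\lm_n-d_n|\le(2+o(1))\sqrt{d_n}$ for planar graphs. There are also abstract comparison theorems for counting functions, due to Markus and Matsaev \cite{MM} and Shkalikov \cite{S}. The theorem of \cite{S} needs no sparseness, but in our setting it requires $d_n$ to grow faster than linearly in $n$.

In this work we find the true size of the remainder. For sparse graphs we do so for every sequence $(d_n)$, with no regularity assumption (Theorem~\ref{t:main}). For $(a,k)$-sparse graphs we give a necessary and sufficient growth condition under which the interval $[1-\tilde a,1+\tilde a]$ can be replaced by the point $1$ (Theorem~\ref{t:first}).

A form inequality must hold for every function, whereas moving $\lm_n$ requires moving all the eigenvalues in its way. We therefore allow the inequality to fail on a subspace and estimate the dimension of that subspace by the Birman--Schwinger method. Removing the diagonal entries near the spectral parameter, as we do, is akin to the artificial lacuna of \cite{MM,S}.

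We use the setting of \cite{BGK}. A graph $\Gr=(\Vr,\Er)$ is countably infinite, simple and locally finite. We write $A$ for its adjacency matrix, $\Delta=\deg-A$ for its Laplacian and $\Cc(U)$ for the functions with finite support in $U\subseteq\Vr$. Potentials $q:\Vr\to\mathbb R$ always belong to a class $\Kr_\alpha$, $\alpha\in(0,1)$, that is, $q_-\le\alpha(\Delta+q_+)+C_\alpha$ as forms. The operator $\Delta+q$ is the form sum. We put $D:=\deg+q$. Testing the form bound at one vertex yields $b\ge1$ such that
\begin{equation}\label{e:b}
\deg\le b\max(D,1).
\end{equation}
If $q\ge0$, we take $b=1$. For finite $W\subseteq\Vr$, let $\Er_W$ be the set of non-oriented edges inside $W$ and $\partial W$ the set of edges leaving $W$.

\begin{defi}[\cite{BGK}]
The pair $(\Gr,q)$ is \emph{$(a,k)$-sparse} if for all finite $W\subseteq\Vr$
\[2|\Er_W|\le k|W|+a\Big(|\partial W|+\sum_{x\in W}q_+(x)\Big).\]
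If $a=0$, then $\Gr$ is called \emph{$k$-sparse}, or \emph{sparse}. The pair is \emph{almost sparse} if a suitable $k$ exists for every $a>0$. We call it \emph{weakly sparse} if it is $(a,k)$-sparse for some $a,k\ge0$.
\end{defi}

By \cite[Theorem~2.2]{BGK}, weak sparseness is equivalent to the existence of $\tilde a\in(0,1)$ and $\tilde k\ge0$ with
\begin{equation}\label{e:form}
\pm A\le\tilde aD+\tilde k\quad\text{on }\Cc(\Vr).
\end{equation}
In this case $\Delta+q$ and $D$ have the same form domain, with form core $\Cc(\Vr)$, and the spectrum of $\Delta+q$ is purely discrete if and only if $D$ tends to infinity. We assume throughout that it does. We enumerate the vertices $x_0,x_1,\dots$ so that $d_j:=D(x_j)$ is non-decreasing and call $(d_j)$ the \emph{degree sequence}. The eigenvalues of $\Delta+q$, with multiplicity, are $\lm_0\le\lm_1\le\dots$.

Our results take their simplest form under polynomial growth,
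\begin{equation}\label{e:poly}
d_n=c\,n^{1/p}+O(1),\qquad c>0,\quad p\ge1.
\end{equation}

\begin{thm}\label{t:poly}
Assume \eqref{e:poly}.
\begin{itemize}
\item[(a)] If $\Gr$ is $k$-sparse, then
\[\limsup_{n\to\infty}\frac{|\lm_n-d_n|}{\sqrt{\log d_n}}\le\sqrt{2\lfloor k/2\rfloor}.\]
\item[(b)] If $(\Gr,q)$ is weakly sparse, then
\[\lm_n-d_n=\begin{cases}O\big(d_n^{\,p-1}\log^2d_n\big),&1\le p<3/2,\\ O\big(\sqrt{d_n}\big),&p\ge3/2.\end{cases}\]
\item[(c)] Both bounds are optimal for every non-decreasing sequence of positive integers satisfying \eqref{e:poly}, already for connected graphs and $q=0$. For each $k\ge2$, some $k$-sparse graph with this degree sequence gives equality in \emph{(a)}, and it is a tree if $k<4$. For some weakly sparse graph with this degree sequence, $O$ cannot be replaced by $o$ in \emph{(b)}.
\end{itemize}
\end{thm}

\begin{cor}\label{c:planar}
Assume \eqref{e:poly} and let $\Gr$ be planar. Then $|\lm_n-d_n|\le(2+o(1))\sqrt{\log d_n}$. Suppose further that $q=0$ and that, as in \cite{BGK2}, $\Gr$ is connected, has $\deg\ge2$ and has a locally finite embedding in the plane. Then the constant $2$ can be replaced by $\sqrt2$, which is optimal.
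\end{cor}

\begin{rem}
For general degree sequences we obtain the order of the remainder on sparse graphs but not the best constant. On weakly sparse graphs with general degree sequences we settle only the first order. We do not know the best constant in the first statement of the corollary.
\end{rem}

Section~\ref{s:main} treats sparse graphs with arbitrary degree sequences, and Section~\ref{s:poly} treats polynomial growth. Section~\ref{s:weak} is about weakly sparse graphs and Section~\ref{s:mag} about magnetic fields. All claims of optimality are proved by the examples in Section~\ref{s:ex}. The appendix contains two facts on quadratic forms.

\section{The optimal remainder for sparse graphs}\label{s:main}

In this section we read off the largest possible deviation of $\lm_n$ from the degree sequence alone. Fix $n$ with $d_n\ge1$ and a sign $\si\in\{+,-\}$, which is the direction of the deviation. We say that $j$, or $x_j$, is \emph{ahead} if $\si(j-n)\ge0$ and \emph{behind} otherwise.

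\begin{defi}
For $\tau>0$ let
\[m_n^\si(\tau):=\#\{j\text{ ahead}: |d_j-d_n|<\tau\},\qquad
\Phi_n^\si(\tau):=\sum_{\substack{j\text{ behind}\\|d_j-d_n|\le d_n/\tau}}\frac1{\tau+|d_j-d_n|}.\]
Let $r_n^\si$ be the supremum of all $\tau\in[1,\sqrt{d_n}]$ such that
\begin{equation}\label{e:r}
\Phi_n^\si(\tau)\ge\tau\,m_n^\si(\tau).
\end{equation}
If there is no such $\tau$, let $r_n^\si:=1$.
\end{defi}

Informally, the right side of \eqref{e:r} is the cost of moving all levels in the way of $\lm_n$ by $\tau$. The left side is the repulsion that the levels behind can supply.

\begin{thm}\label{t:main}
\begin{itemize}
\item[(a)] Let $\Gr$ be $k$-sparse, $k\ge1$. Then, whenever $d_n\ge1$,
\[-66\,bk\,r_n^-\le\lm_n-d_n\le66\,bk\,r_n^+.\]
\item[(b)] Let $(d_j)$ be any non-decreasing sequence of positive integers tending to infinity, let $\si$ be a sign and let $I\subseteq\N_0$ be infinite. Then there is a tree with $q=0$ and degree sequence $(d_j)$ such that
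\[\si(\lm_n-d_n)\ge\frac{r_n^\si}{32}-1\quad\text{for infinitely many }n\in I.\]
\end{itemize}
\end{thm}

\begin{rem}
(a) Let $(d_j)$ be as in (b) and $R_n\ge1$. By the theorem, $\lm_n-d_n=O(R_n)$ holds for all sparse graphs with this degree sequence if and only if $r_n^\pm=O(R_n)$. Moreover, it suffices to test trees.

(b) Since $r_n^\pm\le\sqrt{d_n}$, we recover the order $\sqrt{d_n}$ of \cite{BGK,BGK2} as the worst case. It does occur. Suppose that each $u\in\N$ appears $u!$ times in $(d_j)$, and let $n$ be the first index with $d_n=u\ge4$. Then $m_n^-(\sqrt u)\le2(u-1)!$ and $\Phi_n^-(\sqrt u)\ge(u+1)!/(\sqrt u+1)$, so $r_n^-=\sqrt{d_n}$.
\end{rem}

The following notation is used in all proofs. Given $n$, $\si$ and $t>0$, we set
\[\La:=d_n,\qquad\mu:=\La+\si t,\qquad s:=\si(\mu-D),\qquad Q:=\si(\mu-\Delta-q)=s+\si A.\]
Thus $s=t-|D-\La|$ at vertices ahead and $s=t+|D-\La|$ at vertices behind. The \emph{index} $\ind$ of a Hermitian form is the maximal dimension of a subspace on which it is negative definite. We write $\ind_UQ$ for the index of $Q$ on $\Cc(U)$.

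The first lemma reduces the problem to a set on which $s$ is positive.

\begin{lemma}\label{l:count}
Let $(\Gr,q)$ be weakly sparse, $0<h<t$ and $U:=\{s>h\}$. If $\ind_UQ<m_n^\si(t-h)$, then $\si(\lm_n-d_n)\le t$.
\end{lemma}
\begin{proof}
The set $U$ consists of all vertices behind and of $m:=m_n^\si(t-h)$ vertices ahead.

Let $\si=-$. Then $|\Vr\setminus U|=n+1-m$. If $\lm_n<\mu$, then $Q$ is negative definite on a subspace of $\Cc(\Vr)$ of dimension $n+1$. This subspace meets $\Cc(U)$ in dimension at least $m$, a contradiction.

Let $\si=+$. Then $|U|=n+m$. The compression of $\Delta+q$ to $\ell^2(U)$ has fewer than $m$ eigenvalues above $\mu$, so at least $n+1$ in $(-\infty,\mu]$. The Min-Max-Principle gives $\lm_n\le\mu$.
\end{proof}

Sparseness enters through the second lemma. The orientation argument in (a) is a standard way to bound spectral radii, see \cite{H,DM}. For a set $E$ of edges, $A_E$ denotes its adjacency matrix.

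\begin{lemma}\label{l:edges}
Let $\Gr$ be $k$-sparse, $k\ge1$, and let $s\ge h>0$ on $U\subseteq\Vr$.
\begin{itemize}
\item[(a)] Let $E$ be a set of edges inside $U$, and let $\kappa>0$ satisfy $s(x)s(y)\ge\kappa\max(\deg(x),\deg(y))$ for all $xy\in E$. Then $\pm A_E\le2\sqrt{k/\kappa}\;s$ on $\Cc(U)$.
\item[(b)] If $U$ is finite, then
\[\sum_{x,y\in U,\ x\sim y}\frac1{s(x)s(y)}\le\frac kh\sum_{x\in U}\frac1{s(x)}.\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $f\in\Cc(U)$. Every finite subgraph has a vertex of degree at most $k$. Removing such vertices one by one, we orient the edges inside the support of $f$ so that at most $k$ edges leave each vertex. For an edge of $E$ oriented from $x$ to $y$, we have $s(x)s(y)\ge\kappa\deg(y)$ and therefore
\[2|f(x)f(y)|\le\sqrt{\frac k\kappa}\left(\frac{s(x)|f(x)|^2}{k}+\frac{s(y)|f(y)|^2}{\deg(y)}\right).\]
Summing over the edges gives the claim.

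(b) Let $W_u:=\{x\in U:1/s(x)>u\}$. Since $1/(s(x)s(y))\le h^{-1}\min(1/s(x),1/s(y))$, the left side is at most
\[\frac1h\int_0^\infty2|\Er_{W_u}|\,du\le\frac kh\int_0^\infty|W_u|\,du=\frac kh\sum_{x\in U}\frac1{s(x)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}~(a)]
Put $\tau:=2r_n^\si$, $K:=32bk$, $h:=K\tau$ and $t:=h+\tau\le66bk\,r_n^\si$. Let $U:=\{s>h\}$ and $m:=m_n^\si(\tau)\ge1$. By Lemma~\ref{l:count} it suffices to show $\ind_UQ<m$.

Let $\psi:=\max(\tau,|D-\La|)$ and $Z:=\{x\in U:\psi(x)\le\La/\tau\}$. On $U$ we have $s\ge\psi$, and $\deg\le b(\La+\psi)$ by \eqref{e:b}. Let $E$ be the set of edges inside $U$ that do not lie inside $Z$. If $xy\in E$ and $\psi(y)\ge\psi(x)$, then $\psi(y)>\La/\tau$. Hence
\[s(x)s(y)\ge K\tau\psi(y)\ge\frac K2\big(\La+\psi(y)\big)\ge16k\max(\deg(x),\deg(y)).\]
Lemma~\ref{l:edges}~(a) gives $Q\ge\frac12s+\si A_{\Er_Z}$ on $\Cc(U)$.

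If $\tau>\sqrt\La$, then $Z$ is empty and $\ind_UQ=0$. Otherwise \eqref{e:r} fails at $\tau$, so
\[\sum_{x\in Z}\frac1{s(x)}\le\frac mh+\Phi_n^\si(\tau)\le2\tau m.\]
Lemma~\ref{l:BS}~(a) with $\eps=1/2$ and Lemma~\ref{l:edges}~(b) now yield
\[\ind_UQ\le4\cdot\frac kh\cdot2\tau m=\frac{m}{4b}<m.\qedhere\]
\end{proof}

Part (b) is proved in Section~\ref{s:stars}.

\section{Polynomial growth and the sharp constant}\label{s:poly}

To get the best constant we replace the Hilbert--Schmidt estimate by a trace inequality. Throughout this section we assume \eqref{e:poly} and put
\[L:=\log\La,\qquad\rho:=pc^{-p}\La^{p-1}.\]
Thus $\rho$ is the density of the degree sequence near $\La$, and it is bounded away from zero. Asymptotic notation refers to $n\to\infty$.

\begin{lemma}\label{l:sums}
Let $0<t\le\La/L$ and let $K\ge1$ be fixed.
\begin{itemize}
\item[(a)] If $v\to\infty$ and $v\le\La/L$, then
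\[m_n^\si(v)\sim\#\{0\le s\le v\}\sim\rho v,\qquad\sum_{0\le s\le v}s\sim\frac{\rho v^2}2.\]
This remains true if the inequalities defining the sets are made strict or non-strict.
\item[(b)] If $1\le u<v\le\La/L$, then $\sum_{u<s\le v}1/s=\rho\log(v/u)+O(\rho)$.
\item[(c)] If $1\le u<v\le K\La$, then $\sum_{u<s\le v}1/s=O(\rho(1+\log(v/u)))$ and $\sum_{u<s\le v}1/s^2=O(\rho/u)$.
\end{itemize}
\end{lemma}
\begin{proof}
The counting function $N(u):=\#\{j:d_j\le u\}$ equals $(u/c)^p+O(u^{p-1})$ for $u\ge1$. So an interval $J\subseteq(-\infty,(K+2)\La]$ contains $O(\rho(|J|+1))$ terms of the sequence. If $J$ lies within distance $2\La/L$ of $\La$, it contains $(1+O(1/L))\rho|J|+O(\rho)$ terms. The claims follow by partial summation.
\end{proof}

\begin{defi}
Let $\ell\in\N_0$. A graph has \emph{property $(P_\ell)$} if there is a constant $C$ with the following property. If $X,Y$ are disjoint finite sets and every vertex of $Y$ has more than $\ell$ neighbors in $X$, then the number $e$ of edges between $X$ and $Y$ is at most $C|X|$.
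\end{defi}

In this situation $|Y|\le e/(\ell+1)$. A $k$-sparse graph satisfies $e\le\frac k2(|X|+|Y|)$, so it has property $(P_{\lfloor k/2\rfloor})$. Hence Theorem~\ref{t:poly}~(a) is a case of the next proposition.

\begin{pro}\label{p:log}
If $\Gr$ is sparse and has property $(P_\ell)$, then
\[\limsup_{n\to\infty}\frac{|\lm_n-d_n|}{\sqrt{\log d_n}}\le\sqrt{2\ell}.\]
\end{pro}
\begin{proof}
Let $\Gr$ be $k$-sparse, $k\ge1$. Fix $\si$, a number $\gamma>\sqrt{2\ell}$ and $\eps\in(0,1)$ with $(1-\eps)^4\gamma^2>2\ell$. Put $t:=\gamma\sqrt L$, $h:=L^{1/4}$ and
\[U:=\{s>h\},\qquad X:=\{h<s\le L\},\qquad Y:=\{L<s\le\La\}.\]
By Lemma~\ref{l:sums}, applied to $Y$ after splitting at $s=\La/L$,
\[m_n^\si(t-h)\sim\rho t,\qquad|X|=O(\rho L),\qquad\sum_X\frac1s=O(\rho\log L),\qquad\sum_Y\frac1s\sim\rho L.\]

We split the edges inside $U$ into three sets. The set $E_0$ consists of the edges with an endpoint in $\{s>\La\}$. The set $E_1$ consists of the edges inside $X$ or inside $Y$, and $E_2$ of the edges between $X$ and $Y$.

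Let $xy\in E_0$ with $s(y)\ge s(x)$. At both endpoints $D\le2\La+s(y)\le3s(y)$. So Lemma~\ref{l:edges}~(a) applies with $\kappa=h/(3b)$, and $\pm A_{E_0}\le\frac\eps2s$ for large $n$. By Lemma~\ref{l:edges}~(b),
\[2\sum_{xy\in E_1}\frac1{s(x)s(y)}\le\frac kh\sum_X\frac1s+\frac kL\sum_Y\frac1s=O(\rho).\]
By Lemma~\ref{l:BS}~(a), $\pm A_{E_1}\le\frac\eps2s$ on a subspace of codimension $O(\rho)$. On that subspace $Q\ge(1-\eps)s+\si A_{E_2}$.

Let $B:\ell^2(X)\to\ell^2(Y)$ be the corresponding part of $A$ and $T:=B^*s^{-1}B$. Lemma~\ref{l:schur} gives
\[\ind_UQ\le\nu+O(\rho),\qquad\text{where }\nu:=\ind\big((1-\eps)^2s-T\big)\text{ on }\ell^2(X).\]
Apply $(P_\ell)$ to the vertices of $Y$ with more than $\ell$ neighbors in $X$. This yields
\[\tr T=\sum_{y\in Y}\frac{\#\{x\in X:x\sim y\}}{s(y)}\le\ell\sum_Y\frac1s+\frac{C|X|}L=(\ell+o(1))\rho L.\]

Let $X':=\{h<s\le(1-\eps)t\}$. If $\nu\ge|X'|$, then Lemma~\ref{l:BS}~(b) and Lemma~\ref{l:sums}~(a) give
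\[\tr T\ge(1-\eps)^2\sum_{X'}s\sim\tfrac12(1-\eps)^4\gamma^2\rho L.\]
For large $n$ this contradicts the choice of $\eps$. Therefore
\[\ind_UQ\le|X'|+O(\rho)=(1-\eps+o(1))\rho t<m_n^\si(t-h)\]
for large $n$, and Lemma~\ref{l:count} gives $\si(\lm_n-d_n)\le\gamma\sqrt L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:planar}]
Planar graphs are $6$-sparse. A bipartite planar graph has at most twice as many edges as vertices, so planar graphs have property $(P_2)$. This gives the constant $2$.

Under the additional assumptions, $\deg\ge7$ outside a finite set. By \cite[Theorem~1.2]{BGK2}, there is then a spanning tree $\mathscr T$ such that $q':=\deg_{\Gr}-\deg_{\mathscr T}\le4$ outside a finite set. So $\Delta_{\Gr}$ is a bounded perturbation of $\Delta_{\mathscr T}+q'$, and $(\mathscr T,q')$ has degree sequence $(d_j)$. Theorem~\ref{t:poly}~(a) with $k=2$ gives the constant $\sqrt2$. It is attained by the trees of Theorem~\ref{t:poly}~(c).
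\end{proof}

\section{Asymptotics without almost sparseness}\label{s:weak}

In \cite[Theorem~3.2]{BGK} the relation $\lm_n/d_n\to1$ is derived from almost sparseness. We show that weak sparseness suffices unless the degree sequence is very unevenly distributed.

\begin{defi}
Let $(d_j)$ be non-decreasing and tend to infinity. For $\de\in(0,1/4]$ put
\begin{align*}
M_n^\si(\de)&:=\#\{j\text{ behind}:|d_j-d_n|\le(1-\de)d_j\},\\
\Theta(\de)&:=\limsup_{n\to\infty}\,\max_{\si=\pm}\frac{M_n^\si(\de)}{d_n\,m_n^\si(\de d_n)}.
\end{align*}
\end{defi}

The inequality $|d_j-d_n|\le(1-\de)d_j$ means $\de\le d_n/d_j\le2-\de$. It implies $d_n/2\le d_j\le d_n/\de$.

\begin{thm}\label{t:first}
For a non-decreasing sequence $(d_j)$ tending to infinity, the following are equivalent:
\begin{itemize}
\item[(i)] $\Theta(\de)=0$ for all $\de\in(0,1/4]$.
\item[(ii)] Every weakly sparse pair $(\Gr,q)$ whose degree sequence is asymptotic to a positive multiple of $(d_j)$ satisfies
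\[\lim_{n\to\infty}\frac{\lm_n(\Delta+q)}{\lm_n(\deg+q)}=1.\]
\item[(iii)] Statement \emph{(ii)} holds for connected graphs with $q=0$.
\end{itemize}
\end{thm}

\begin{rem}
Condition (i) holds if the counting function $N$ is regularly varying with positive index, for instance if $d_n\sim cn^\beta$ with $\beta>0$. Indeed, $M_n^\si(\de)=O(N(d_n))$, and $m_n^\si(\de d_n)$ is then of order $N(d_n)$.

If $N(u)\sim\exp((\log u)^\beta)$ with $\beta\ge1$, then (i) holds exactly when $\beta<2$. For $\beta<2$, both $m_n^\si(\de d_n)$ and $N(d_n/\de)$ equal $N(d_n)d_n^{o(1)}$. For $\beta\ge2$, we have $N(4u)/(uN(u))\to\infty$, so $\Theta(1/4)=\infty$.
\end{rem}

We first record how $\Theta$ behaves under scaling. Let $d_j'/d_j\to\kappa\in(0,\infty)$, and mark the quantities belonging to $(d_j')$ by a prime. For large $n$ we have $M_n^\si(\de)\le M_n'^{\,\si}(\de/2)$ and $m_n^\si(\de d_n)\ge m_n'^{\,\si}(\de d_n'/2)$. Hence
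\begin{equation}\label{e:scale}
\Theta(\de)\le\kappa\,\Theta'(\de/2).
\end{equation}
By symmetry, (i) holds for $(d_j)$ if and only if it holds for $(d'_j)$.

The next lemma takes the place of Lemma~\ref{l:edges}.

\begin{lemma}\label{l:weak}
Assume \eqref{e:form} and let $0<\de\le\min(1/4,(1-\tilde a)/2)$. There is $C$ such that the following holds for all large $n$ and all $0<h\le\La/4$. With
\[t:=2h,\qquad U:=\{s>h\},\qquad Z:=\{x\in U:|D(x)-\La|\le(1-\de)D(x)\}\]
and $S:=\sum_Z1/s$, we have $|Z|=m_n^\si(h)+M_n^\si(\de)$ and
\[\ind_UQ\le C\min\Big(S+S^2,\ \La\sum_Z\frac1{s^2}\Big).\]
\end{lemma}
\begin{proof}
Every $x\in U$ with $|D(x)-\La|\le\La/4$ lies in $Z$. In particular, so do the vertices of $U$ that are ahead, which gives the formula for $|Z|$.

On $Y:=U\setminus Z$ we thus have $s\ge|D-\La|\ge\La/4$. Since $\tilde a\le(1-\de)^2$, we also have $\tilde aD\le(1-\de)|D-\La|$ there. By \eqref{e:form}, for large $n$,
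\[Q\ge\de\La/4-\tilde k\ge\de\La/5\quad\text{on }\Cc(Y).\]
Let $B:\ell^2(Z)\to\Cc(Y)$ be the corresponding part of $A$ and $T:=5(\de\La)^{-1}B^*B$. On $Z$ both $\deg$ and $s$ are $O(\La)$. In particular, the diagonal entries of $T$ are $O(1)$. Lemma~\ref{l:schur} and Lemma~\ref{l:BS}~(a) give
\[\ind_UQ\le\ind\big(s+\si A_{\Er_Z}-T\big)\le4\sum_{x,y\in Z,\ x\sim y}\frac1{s(x)s(y)}+O(S).\]
The double sum is at most $S^2$, and it is also at most $\sum_Z\deg/s^2=O(\La\sum_Zs^{-2})$. Finally, $S=O(\La\sum_Zs^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:first}]
(i)$\Rightarrow$(ii): By \eqref{e:scale} we may assume that $(d_j)$ is the degree sequence of $(\Gr,q)$. Take $\de$ as in Lemma~\ref{l:weak}, $h:=\de\La$ and $m:=m_n^\si(h)$. Then
\[\ind_UQ\le\frac{C\,(m+M_n^\si(\de))}{\de^2\La}=o(m).\]
Lemma~\ref{l:count} gives $|\lm_n-d_n|\le2\de d_n$ for large $n$, and $\de$ can be taken arbitrarily small.

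The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) is proved in Section~\ref{s:bip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}~(b)]
Fix $\de$ as in Lemma~\ref{l:weak} and let $h:=K\min(\rho L^2,\sqrt\La)$ with a constant $K\ge1$. By Lemma~\ref{l:sums} we have $m_n^\si(h)\sim\rho h$, $S=O(\rho L)$ and $\sum_Zs^{-2}=O(\rho/h)$. So, for large $n$,
\[\ind_UQ\le C'\min\big(\rho^2L^2,\ \La\rho/h\big)\le C'\rho h/K,\]
where $C'$ does not depend on $K$. For $K>C'$, Lemma~\ref{l:count} gives $|\lm_n-d_n|\le2h$ for large $n$. The minimum defining $h$ is eventually $\rho L^2$ if $p<3/2$ and $\sqrt\La$ if $p\ge3/2$.
\end{proof}

\section{Magnetic Laplacians}\label{s:mag}

Let $\theta$ be an antisymmetric phase and $A_\theta(x,y):=e^{i\theta(x,y)}A(x,y)$. Since $|\langle f,A_\theta f\rangle|\le\langle|f|,A|f|\rangle$, inequality \eqref{e:form} passes to $A_\theta$, as observed in \cite[Section~4]{BGK}. Let $\Delta_\theta+q$ be the operator given by the closure of the form $D-A_\theta$ on $\Cc(\Vr)$.

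Apart from \eqref{e:form}, the estimates of Sections~\ref{s:main}--\ref{s:weak} use only the absolute values of the entries of $A$. Hence Theorem~\ref{t:poly}~(a) and (b), Theorem~\ref{t:main}~(a) and the implication (i)$\Rightarrow$(ii) of Theorem~\ref{t:first} hold for $\Delta_\theta+q$ with the same constants.

\section{Examples}\label{s:ex}

Let $(d_j)$ be a non-decreasing sequence of positive integers tending to infinity. We take $\Vr=\N_0$ and $D(j):=d_j$. For a graph $F$ on $\N_0$ we put $H_F:=D-A_F$. We construct finite pieces that each move one eigenvalue of $D$, and then join them into a connected graph with the prescribed degrees.

\subsection{Joining finite pieces}

\begin{lemma}\label{l:glue}
Let $\eta\in(0,1)$. Suppose that $F$ has finite components, infinitely many isolated vertices and $\deg_F\le(1-\eta)D$. Then there is a connected weakly sparse graph $\Gr\supseteq F$ with $\deg_{\Gr}=D$, all of whose cycles lie in $F$, such that
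\[|\lm_n(\Delta_{\Gr})-\lm_n(H_F)|\le1/2\quad\text{for all }n.\]
\end{lemma}
\begin{proof}
Call a vertex $j$ \emph{open} if its current degree is less than $d_j$. Starting from $F_0:=F$, we obtain $F_i$ from $F_{i-1}$ by using a new isolated vertex $y$ with $d_y\ge3$ large.
\begin{itemize}
\item For odd $i$, join $y$ to the smallest open vertex.
\item For even $i$, take the component of $0$ and the component of the smallest vertex outside it. Join $y$ to one open vertex in each.
\end{itemize}
Components stay finite, each keeps an open vertex, and no cycle is created. The union $\Gr$ of the $F_i$ is connected and satisfies $\deg_{\Gr}=D$.

Each step replaces a finite direct summand $H'\oplus d_y$ of $H_{F_{i-1}}$ by
\[\begin{pmatrix}H'&-v\\-v^*&d_y\end{pmatrix},\]
where $H'$ and $v$ do not depend on $y$. The eigenvalues of the two matrices differ by $o(1)$ as $d_y\to\infty$. So we can choose $y$ such that $|\lm_n(H_{F_i})-\lm_n(H_{F_{i-1}})|\le2^{-i-1}$ for all $n$. It remains to show that $\lm_n^*:=\lim_i\lm_n(H_{F_i})$ equals $\lm_n(\Delta_{\Gr})$.

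The new edges form a forest. By \cite[Theorem~1.1~(a)]{BGK}, its adjacency matrix is at most $\frac\eta2D+\frac2\eta$. Moreover $A_F\le(1-\eta)D$. Hence $A_{\Gr}$ and all $A_{F_i}$ satisfy \eqref{e:form} with $\tilde a=1-\eta/2$ and $\tilde k=2/\eta$. In particular, $\Gr$ is weakly sparse.

On functions supported in a fixed finite set, the forms of $H_{F_i}$ and $\Delta_{\Gr}$ eventually agree. This gives $\lm_n^*\le\lm_n(\Delta_{\Gr})$.

Conversely, by \eqref{e:form}, orthonormal eigenfunctions for the lowest $n+1$ eigenvalues of $H_{F_i}$ are bounded in $\ell^2(\N_0,D)$, uniformly in $i$. This space embeds compactly into $\ell^2(\N_0)$. Along a subsequence the eigenfunctions therefore converge to orthonormal functions $f_0,\dots,f_n$ with $\Delta_{\Gr}f_j=\lm_j^*f_j$ pointwise. These are eigenfunctions, because $\Delta_{\Gr}$ is selfadjoint on its maximal domain \cite[Section~1]{BGK}. So $\lm_n(\Delta_{\Gr})\le\lm_n^*$.
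\end{proof}

\begin{defi}
Fix $\eta\in(0,1/4]$ and let $0<t\le\La/4$. An \emph{$(n,\si,t)$-block} is a graph $F$ on $\N_0$ with the following two properties.
\begin{itemize}
\item[(B1)] Every non-isolated vertex satisfies $s\ge0$, $\eta\La\le D\le\La/\eta$ and $\deg_F\le(1-\eta)D$.
\item[(B2)] The index of $s+\si A_F$ on $\Cc(\{s\ge0\})$ is at least the number $m$ of vertices ahead with $s\ge0$.
\end{itemize}
\end{defi}

\begin{pro}\label{p:blocks}
Let $(n_i,\si_i,t_i)$-blocks with a common $\eta$ be given. Assume that the intervals $I_i:=[\eta^2d_{n_i},2d_{n_i}/\eta]$ are disjoint and that infinitely many $d_j$ lie in none of them. Then there is a connected weakly sparse graph with $q=0$ and degree sequence $(d_j)$ such that
\[\si_i(\lm_{n_i}-d_{n_i})\ge t_i-1/2\quad\text{for all }i.\]
If each block is a union of $\ell$ forests, then so is the graph. It is then $2\ell$-sparse, and it is a tree if $\ell=1$.
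\end{pro}

The assumption on the intervals holds whenever $n_i$ grows fast enough.

\begin{proof}
Consider first one block $F$. The vertices with $s<0$ are isolated. If $\si=-$, there are $n+1-m$ of them, so by (B2) $H_F$ has at least $n+1$ eigenvalues below $\mu$. If $\si=+$, then $\{s\ge0\}$ has $n+m$ elements, so by (B2) $H_F$ has at most $n$ eigenvalues in $(-\infty,\mu]$. In both cases $\si(\lm_n(H_F)-d_n)>t$.

By (B1), the values of $D$ on the non-isolated vertices of the $i$-th block lie in $I_i$. So do the eigenvalues carried by these vertices and the number $d_{n_i}+\si_it_i$. Hence adding the other blocks does not change the counts above. Now apply Lemma~\ref{l:glue} to the union of the blocks. The new edges lie on no cycle, so they can be added to one of the $\ell$ forests.
\end{proof}

\subsection{Stars}\label{s:stars}

\begin{proof}[Proof of Theorem~\ref{t:main}~(b)]
If $r_n^\si<6$ for infinitely many $n\in I$, apply Lemma~\ref{l:glue} to the graph without edges. Otherwise, for large $n\in I$, choose $\tau\in[r_n^\si/2,\sqrt\La]$ satisfying \eqref{e:r}. Then $\tau\ge3$. Put $t:=\tau/16$.

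Give each vertex $j$ occurring in $\Phi_n^\si(\tau)$ the weight $1/(\tau+|d_j-\La|)$. This weight lies in $[\tau/(2\La),1/\tau]$ and is at most $1/s(j)$. There are at most $m_n^\si(\tau)$ vertices ahead with $s\ge0$. By \eqref{e:r}, we can greedily assign to each such vertex $x$ its own set of weighted vertices, of total weight between $\tau/8$ and $\tau/4$. Join $x$ to the vertices of its set.

Each resulting star has at most $\La/2$ leaves, and all its vertices satisfy $|D-\La|\le\La/3$. So (B1) holds with $\eta=1/4$. Moreover,
\[s(x)-\sum_{y\sim x}\frac1{s(y)}\le\frac\tau{16}-\frac\tau8<0.\]
By Lemma~\ref{l:schur} each star contributes $1$ to the index, which gives (B2). Since $t\ge r_n^\si/32$, Proposition~\ref{p:blocks} with $\ell=1$, applied along a subsequence of $I$, finishes the proof.
\end{proof}

\subsection{Attaining the sharp constant}

\begin{proof}[Proof of Theorem~\ref{t:poly}~(c), first part]
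Let $\ell:=\lfloor k/2\rfloor\ge1$ and $0<\gamma<\sqrt{2\ell}$. Fix an integer $g>\ell$ with $\frac{g-1}{g-\ell}\gamma^2<2\ell$. For large $n$ we construct an $(n,\si,t)$-block with $t:=\gamma\sqrt L$.

With $m$ as in (B2), let $X$ consist of the $g\lceil m/g\rceil$ vertices with the smallest non-negative values of $s$. By Lemma~\ref{l:sums}~(a), $|X|\sim\rho t$ and $\max_Xs\sim t$. Order $X$ by the value of $s$ and split it into consecutive groups $P$ of size $g$. Put $s_P:=1+\max_Ps$. Then
\[g\sum_Ps_P\le\sum_Xs+O(|X|+t)\sim\rho t^2/2.\]

Give each vertex of $Y:=\{L<s\le\La/L\}$ the weight $1/s$. The total weight of $Y$ is $(1+o(1))\rho L$. For each group $P$ and each $\ell$-element subset $J\subseteq P$ we choose a set $Y_J\subseteq Y$ of weight between $\omega_P$ and $\omega_P+1/L$, where
\[\omega_P:=s_P\Big/\binom{g-2}{\ell-1}.\]
These sets can be chosen greedily and disjointly, because the total weight needed is at most
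\[\sum_P\frac{g(g-1)}{\ell(g-\ell)}\,s_P+O\Big(\frac{|X|}L\Big)\le\Big(\frac{g-1}{g-\ell}\cdot\frac{\gamma^2}{2\ell}+o(1)\Big)\rho L.\]
Join every vertex of $Y_J$ to every vertex of $J$. The resulting graph is a union of $\ell$ forests of stars. A vertex of $X$ has neighbors of total weight $O(t)$, so its degree is $O(t\La/L)=o(\La)$. Thus (B1) holds with $\eta=1/4$.

Let $B:\ell^2(X)\to\ell^2(Y)$ be the adjacency matrix between the two sides. The matrix $B^*s^{-1}B$ is a direct sum over the groups. Its summand for $P$ is at least
\[\omega_P\sum_J\mathbf 1_J\mathbf 1_J^*=\omega_P\left(\binom{g-2}{\ell-1}\mathrm{Id}+\binom{g-2}{\ell-2}\mathbf 1_P\mathbf 1_P^*\right)\ge s_P\,\mathrm{Id}.\]
So $s-B^*s^{-1}B$ is negative definite on $\ell^2(X)$, and Lemma~\ref{l:schur} gives (B2).

Apply Proposition~\ref{p:blocks} with $\gamma_i\uparrow\sqrt{2\ell}$, alternating signs and rapidly growing $n_i$. For the resulting $2\ell$-sparse graph, both $\sqrt{2\ell}$ and $-\sqrt{2\ell}$ are limit points of $(\lm_n-d_n)/\sqrt{\log d_n}$.
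\end{proof}

\subsection{Weakly sparse graphs of polynomial growth}

Blow-ups of graphs derived from Hadamard matrices are a known source of many large eigenvalues, see \cite{N}. We use a weighted version.

\begin{lemma}\label{l:had}
Let $\nu=2^i-1$ with $i\ge2$. Suppose we are given $2\nu$ disjoint finite subsets $Y_u$ of $\{s>0\}$ with $\omega_u:=\sum_{Y_u}1/s\ge2/\sqrt\nu$. Then there is a graph $F$ on their union such that $s+\si A_F$ has index at least $\nu$.
\end{lemma}
\begin{proof}
Let $B$ be the $0$-$1$ matrix of the scalar products modulo $2$ of the non-zero vectors in $\mathbb F_2^i$. Then $BB^*=\frac{\nu+1}4(\mathrm{Id}+\mathbf 1\mathbf 1^*)$. Let $\Gamma$ be the bipartite graph on $2\nu$ vertices defined by $B$. The matrix $\si A_\Gamma$ has $\nu$ eigenvalues below $-\sqrt\nu/2$.

Index the given sets by the vertices of $\Gamma$, and join $Y_u$ completely to $Y_v$ whenever $u\sim v$ in $\Gamma$. For $\varphi\in\C^\Gamma$, define $f:=\varphi(u)/(\omega_us)$ on $Y_u$. Then
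\[\langle f,(s+\si A_F)f\rangle=\sum_u\frac{|\varphi(u)|^2}{\omega_u}+\si\langle\varphi,A_\Gamma\varphi\rangle\le\Big\langle\varphi,\Big(\frac{\sqrt\nu}2+\si A_\Gamma\Big)\varphi\Big\rangle.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}~(c), second part]
By Proposition~\ref{p:blocks} it suffices to find, for large $n$, blocks with $\eta=1/4$ and with $t$ of the order stated in (b). Recall that the number $m$ in (B2) satisfies $m\sim\rho t$.

Let $p<3/2$. Put $t:=\kappa\rho L^2$ with $0<\kappa<(3-2p)^2/200$, and $Y:=\{t<s\le\La^{2-p}/L\}$. By Lemma~\ref{l:sums},
\[|Y|=o(\La),\qquad S:=\sum_Y\frac1s\sim(3-2p)\rho L.\]
The first relation gives (B1) for any graph on $Y$. Choose $\nu=2^i-1$ in $[S^2/200,S^2/64]$. For large $n$ we have $\nu\ge m$, and each vertex of $Y$ has weight $1/s<1/t\le2/\sqrt\nu$. Since $8\sqrt\nu\le S$, the set $Y$ contains $2\nu$ disjoint subsets of weight between $2/\sqrt\nu$ and $4/\sqrt\nu$. Lemma~\ref{l:had} gives (B2).

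Let $p\ge3/2$. Fix $\kappa\in(0,1/4]$ with $5\sqrt{\kappa\La}\le\rho$ for large $n$, and choose $\nu=2^i-1$ in $[\kappa\La/3,\kappa\La]$. Put $t:=\sqrt\nu/10$ and $Y:=\{0<s\le\sqrt\nu/2\}$. Then $|Y|\sim\rho\sqrt\nu/2\ge5\nu/2$. Apply Lemma~\ref{l:had}, with singletons as the sets $Y_u$, to $\lfloor|Y|/(2\nu)\rfloor$ disjoint parts of $Y$. The degrees are at most $\nu\le\La/4$, which gives (B1). The index is at least $|Y|/4\sim\rho\sqrt\nu/8$, which exceeds $m\sim\rho\sqrt\nu/10$.
\end{proof}

\subsection{Failure of the first order asymptotics}\label{s:bip}

\begin{proof}[Proof of Theorem~\ref{t:first}, (iii)$\Rightarrow$(i)]
Suppose $\Theta(2\de)>0$ for some $\de\le1/8$, and put $\eta:=\de/8$. There is a number $K=K(\de)$ such that $[\La/2,\La/\de]$ is covered by $K$ intervals $[v,(1+\eta)v]$ with $\La/2\le v\le\La/\de$.

Replace $d_j$ by $\max(1,\lceil\kappa d_j\rceil)$ with $\kappa>0$ small. By \eqref{e:scale}, we may then assume that the $d_j$ are positive integers and that $\Theta(\de)>2K/\de$. So, for some $\si$ and infinitely many $n$, one of the covering intervals contains $d_j$ for at least $2m'\La/\de$ of the indices counted by $M_n^\si(\de)$. Here $m':=m_n^\si(\de\La)$.

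Let $[v,(1+\eta)v]$ be this interval, $u:=\lfloor(1-\eta)v\rfloor$ and $t:=\de\La/4$. On these vertices place $m'$ disjoint copies of the complete bipartite graph $K_{u,u}$. Then (B1) holds. For large $n$, each vertex used satisfies
\[s\le t+(1-\de)D\le(1-\de/2)D\le(1-3\eta)v<u.\]
On each copy, the function equal to $1$ on one side and to $-\si$ on the other gives $s+\si A_F$ the value $\sum s-2u^2<0$. Since $m'\ge m$, (B2) holds. Proposition~\ref{p:blocks} yields a connected weakly sparse graph with $\limsup_n|\lm_n/d_n-1|\ge\de/4$, so (iii) fails.
\end{proof}

\appendix
\section{Two facts on quadratic forms}

Both lemmas are standard. The first is a form of the Birman--Schwinger bound, combined with Ky Fan's principle.

\begin{lemma}\label{l:BS}
Let $Z$ be finite, $s:Z\to(0,\infty)$, and let $T$ be a Hermitian matrix on $\C^Z$.
\begin{itemize}
\item[(a)] For $\eps>0$, we have $\pm T\le\eps s$ on a subspace of codimension at most
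\[\eps^{-2}\sum_{x,y}\frac{|T(x,y)|^2}{s(x)s(y)}.\]
If $T\ge0$, this bound can be replaced by $\eps^{-1}\sum_xT(x,x)/s(x)$.
\item[(b)] If $T\ge0$ and $\ind(s-T)\ge\nu$, then the sum of the $\nu$ smallest values of $s$ is at most $\tr T$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Count the eigenvalues of $s^{-1/2}Ts^{-1/2}$ of modulus greater than $\eps$ by means of its Hilbert--Schmidt norm or its trace.

(b) Let $\Pi$ be the orthogonal projection onto a $\nu$-dimensional subspace on which $s-T$ is negative definite. Then $\tr(\Pi s)\le\tr(\Pi T)\le\tr T$. By Ky Fan's principle, $\tr(\Pi s)$ is at least the sum of the $\nu$ smallest values of $s$.
\end{proof}

\begin{lemma}\label{l:schur}
Let $X$ be finite, $R$ a Hermitian matrix on $\C^X$, $B:\C^X\to\Cc(Y)$ linear and $w:Y\to(0,\infty)$. Then the form
\[\langle f,Rf\rangle\pm2\operatorname{Re}\langle Bf,g\rangle+\langle g,wg\rangle\]
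on $\C^X\oplus\Cc(Y)$ has the same index as $R-B^*w^{-1}B$.
\end{lemma}
\begin{proof}
The invertible substitution $g'=g\pm w^{-1}Bf$ turns the form into
\[\langle f,(R-B^*w^{-1}B)f\rangle+\langle g',wg'\rangle.\qedhere\]
\end{proof}

\end{document}
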